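\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
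\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Equivariant $K$-homology of affine Grassmannians in all types]{Equivariant $K$-homology of affine Grassmannians in all types: symmetric functions and centralizer families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected reductive group $G$ we give two models, over the integers, of the torus-equivariant $K$-homology ring of the affine Grassmannian $\Gr_G$. The first is a ring of equivariantly deformed symmetric functions, whose Schubert bases are obtained from $1$ by Demazure operators. We study when these bases stay independent in the non-equivariant limit, and prove a conjecture of Brahma, Ikeda, and Shimozono on the kernel of this limit in type $D$. The second model is the coordinate ring of a centralizer family. When $G$ is not simply laced the family is twisted by a diagram automorphism, and we show that no family of centralizers in a Borel subgroup of the dual group can replace it.
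\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group with maximal torus $T$, and let $R=R(T)$ be the representation ring of $T$. The equivariant $K$-homology $K_*^T(\Gr_G)$ of the affine Grassmannian is a commutative $R$-Hopf algebra \cite{LSS}. Schubert varieties give it two bases, the structure sheaves $\cO_w$ and the boundary ideal sheaves $\cI_w$. Here $w$ runs over the set $\tW^0$ of Grassmannian elements of the extended affine Weyl group. By a theorem of Kato \cite{Kat}, conjectured in \cite{LLMS}, this ring governs the quantum $K$-theory of the flag variety, so explicit models for it are of interest.

For $G=GL_n$, Ikeda, Shimozono, and Yamaguchi \cite{ISY} found two such models. One is a ring of symmetric functions, in which the Schubert classes are the $K$-theoretic double $k$-Schur functions. The other is the coordinate ring of a family of centralizers. They expected both constructions to extend to all reductive groups. Symmetric function models have since been found in the classical types; see Brahma, Ikeda, and Shimozono \cite{BIS} for types $B$ and $D$ and for references on type $C$. In type $D$ the functions of \cite{BIS} become linearly dependent when equivariance is forgotten.

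We construct both models for every $G$, by arguments that do not depend on the type and without inverting any prime. We also show that two natural strengthenings of these results are false.

\subsection{$K_*^T(\Gr_G)$ as a ring of symmetric functions}

Let $X$ and $X^\vee$ be the character and cocharacter lattices of $T$, and $Q^\vee\subset X^\vee$ the coroot lattice. Let $\Lambda=\bigoplus_k\Lambda_k$ be the ring of symmetric functions in $y=(y_1,y_2,\dots)$, and put $\hL_R=\prod_k R\otimes\Lambda_k$. We work in the group ring $\hL_R[\pi_1(G)]$, writing $q^\la$ for the class of $\la\in X^\vee$ in $\pi_1(G)=X^\vee/Q^\vee$.

Fix a finite-dimensional graded representation $V=V_1\oplus\dots\oplus V_{d_0}$ of $G$ with finite kernel. Let $m_d(\mu)$ be the multiplicity of the weight $\mu$ in $V_d$, and let $b_\mu=1-e^{-\mu}$. For $\la\in X^\vee$ define
\begin{equation}\label{E:Omega}
\omega_\la(u)=\prod_{d,\mu}(1-b_\mu u^d)^{-m_d(\mu)\pair{\la}{\mu}},
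\qquad
\Omega_\la=q^\la\prod_{j\ge1}\omega_\la(y_j).
\end{equation}
Let the Weyl group $W$ act on coefficients, and let the translation $t_\la$ act as multiplication by $\Omega_\la$. This extends to an action of the level zero affine $K$-nil-Hecke ring $\K_G$ (Lemma \ref{L:action}). With the Demazure operators $T_w$ and $D_w$ recalled in \S\ref{SS:notation}, set
\[
g^V_w=T_w(1),\qquad \tilde g^V_w=D_w(1)\qquad(w\in\tW^0).
\]
Let $\hL_V$ be the ring of all $f\in\hL_R[\pi_1(G)]$ such that $cf$ is a finite $R$-linear combination of the $\Omega_\la$, for some product $c$ of factors $1-e^\al$ with $\al$ a root. This definition does not refer to Schubert classes.

\begin{thm}\label{T:main}
For every $G$ and $V$ there is an isomorphism of $R$-Hopf algebras and of $\K_G$-modules
\[
\psi:K_*^T(\Gr_G)\xrightarrow{\ \cong\ }\hL_V,\qquad
\cO_w\mapsto\tilde g^V_w,\quad \cI_w\mapsto g^V_w .
\]
The map $\psi$ remains injective after setting all $q^\la=1$.
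\end{thm}

For $G=GL_n$, $V=V_1=\C^n$, and $q^\la=1$, we recover the isomorphism of \cite[Theorem 1.1]{ISY}, with an intrinsic description of its image (Remark \ref{R:q=1}). For spin groups and the vector representation we recover the functions of \cite{BIS} indexed by the non-extended affine Weyl group.

\subsection{Forgetting equivariance}

Specializing every $e^\mu$ to $1$ turns $\psi$ into a ring homomorphism $\psi_0$ on $K_*(\Gr_G)$. The \emph{torsion primes} of a simply connected semisimple group are those of its simple factors. There are none in types $A$ and $C$. They are $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, and $G_2$; they are $2,3$ for $F_4,E_6,E_7$; and they are $2,3,5$ for $E_8$.

\begin{thm}\label{T:noneq}
The map $\psi_0$ takes values in the uncompleted ring $\Lambda[\pi_1(G)]$.
\begin{enumerate}
\item For every $G$ there is a $V$ for which $\psi_0$ is injective.
\item If $V=V_1$, then $\psi_0$ is injective if and only if the power sums $\sum_\mu m_1(\mu)\mu^k$ generate the $W$-invariant polynomials on the Cartan subalgebra of $[G,G]$. For an irreducible root system, such a $V$ exists if and only if the type is not $D_{2m}$.
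\item Let $G$ be semisimple and simply connected. There is a $V$ such that $\psi_0$ is injective modulo every prime that is not a torsion prime. If $p$ is a torsion prime, no ring homomorphism $K_*(\Gr_G)\to\Lambda$ is injective modulo $p$.
\end{enumerate}
\end{thm}

For the vector representation in type $D$ we find the kernel over $\Z$. This is the conjecture on twin Pieri classes stated in the introduction of \cite{BIS}.

\begin{thm}\label{T:typeD}
Let $G=Spin_{2n}$ with $n\ge4$, and $V=V_1=\C^{2n}$. Put
\[
\rho^+=s_{n-1}s_{n-2}\cdots s_2s_0,\qquad \rho^-=s_ns_{n-2}\cdots s_2s_0 .
\]
The kernel of $\psi_0$ is the ideal generated by $\cO_{\rho^+}-\cO_{\rho^-}=\cI_{\rho^+}-\cI_{\rho^-}$.
\end{thm}

\subsection{$K_*^T(\Gr_G)$ as the coordinate ring of a centralizer family}

To $G$ we attach a simply laced Chevalley group $H$ with a diagram automorphism $\sigma$. Simply laced components of the Dynkin diagram are kept, and the others are unfolded:
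\begin{equation}\label{E:unfold}
B_n\rightsquigarrow A_{2n-1},\qquad C_n\rightsquigarrow D_{n+1},\qquad F_4\rightsquigarrow E_6,\qquad G_2\rightsquigarrow D_4 .
\end{equation}
Let $U$ be the unipotent radical of a Borel subgroup of $H$, let $T^\vee=\Spec\Z[X^\vee]$, and let $\sB=U\rtimes T^\vee$. In \S\ref{SS:unfold} we define an explicit element $A\in H(R)\sigma$ that acts on $\sB_R$ by conjugation. Let $\cZ_G\subset\sB_R$ be its centralizer. If $G$ is simply laced, then $\sigma=1$ and $\sB$ is a Borel subgroup of the dual group $G^\vee$. For $GL_n$, $\cZ_G$ is isomorphic to the family of \cite[Theorem 1.2]{ISY}.

\begin{thm}\label{T:cent}
For every $G$ the group scheme $\cZ_G$ is flat over $R$, and it is smooth if $[G,G]$ is simply connected. There are isomorphisms of $R$-Hopf algebras
\[
\cO(\cZ_G)\cong K_*^T(\Gr_G)\cong\hL_V ,
\]
under which the character $\la$ of $\sB$ corresponds to $\Omega_\la$. The action of $W$ on $\Spec R\times T^\vee$ lifts uniquely to $\cZ_G$. With this action, and with $t_\la$ acting as multiplication by the character $\la$, the isomorphisms are $\K_G$-linear.
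\end{thm}

The twist cannot be removed, even over $\C$. Let $B^\vee\subset G^\vee$ be a Borel subgroup.

\begin{thm}\label{T:nogo}
Suppose that $G$ is not simply laced. There is no morphism $a:T\to B^\vee/Z(G^\vee)$ whose centralizer in $T\times B^\vee$ is isomorphic, as a group scheme over $T$, to $\Spec(\C\otimes K_*^T(\Gr_G))$.
\end{thm}

\subsection*{Related work and further questions}

The definition of Schubert functions by Demazure operators is that of \cite{ISY}, where it is traced to Nakagawa and Naruse. For $V=V_1$ our series $\Omega_\la$ comes from theirs through $G\to GL(V)$. An observation of Lam, recalled in \cite{BIS}, rules out a \emph{graded} Hopf embedding of $H_*(\Gr_{Spin_{4m}})$ in $\Lambda$. The powers $u^d$ in \eqref{E:Omega} avoid this obstruction. The non-equivariant $K$-theory of loop groups was studied by Clarke \cite{Cl}.

Bezrukavnikov, Finkelberg, and Mirkovi\'c \cite{BFM} described complexified $G$-equivariant $K$-homology as an affine blow-up, and identified it with a universal centralizer when $G$ is simply laced. Proposition \ref{P:local} is an integral form of their description, and the method of comparing rings in codimension one is theirs. Devalapurkar \cite{Dev} treats simply laced groups with coefficients in an algebraically closed field. For ordinary homology, Yun and Zhu \cite{YZ} obtain a centralizer in $B^\vee$ after inverting the squared ratio of root lengths.

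The idea that a twist is needed outside the simply laced case is not new. Finkelberg and Tsymbaliuk \cite{FT} match untwisted centralizers with twisted affine Grassmannians, and Gallego \cite{Gal} uses twisted conjugation in the duality of multiplicative Hitchin fibrations. The regularity of elements in a Coxeter cell goes back to Steinberg \cite{St65}; see \cite{HL}, \cite{Cot} for twisted versions and related flatness results. We give a short direct proof of what we need, using Kempf's method of optimal cocharacters \cite{Kem}.

We do not give combinatorial formulas or Pieri rules for the $g_w^V$. It would be interesting to find them in the exceptional types.

\subsection*{Organization}
Section \ref{S:local} computes the $K$-Peterson algebra at the height one primes of $R$. Theorem \ref{T:main} is proved in Section \ref{S:sym}, and Theorems \ref{T:cent} and \ref{T:nogo} in Section \ref{S:cent}. In Section \ref{S:noneq} we use the smoothness of the centralizer family to prove Theorems \ref{T:noneq} and \ref{T:typeD}.

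\section{The $K$-Peterson algebra in codimension one}\label{S:local}

\subsection{The nil-Hecke ring and the Schubert bases}\label{SS:notation}

Let $\Phi$ be the root system, with simple roots $\al_i$ $(i\in I)$, and let $r=|I|$. Put $\tW=X^\vee\rtimes W$ and $\hat W=Q^\vee\rtimes W$. The Coxeter generators $s_i$ $(i\in\tilde I)$ of $\hat W$ are those of $W$, together with one generator $t_{\theta^\vee}s_\theta$ for the highest root $\theta$ of each irreducible component. For that generator we set $\al_i=-\theta$. We have $\tW=\pi_1(G)\ltimes\hat W$, and $\tW^0$ is the set of minimal length representatives of $\tW/W$.

Write $R=\Z[X]$ and $c(\al)=1-e^\al$, and let $R^\Delta$ be obtained from $R$ by inverting all $c(\al)$, $\al\in\Phi$. The group $\tW$ acts on $R^\Delta$ through $W$. In the twisted group ring put
\[
T_i=c(\al_i)^{-1}(s_i-1),\qquad D_i=T_i+1 .
\]
The ring $\K_G$ is generated by $R$, $\tW$, and the $T_i$. If $w=\pi s_{i_1}\cdots s_{i_l}$ is reduced, with $\pi\in\pi_1(G)$, put $T_w=\pi T_{i_1}\cdots T_{i_l}$, and define $D_w$ likewise. The ring $\K_G$ acts on $\Frac(R)[X^\vee]=\bigoplus_\la\Frac(R)t_\la$ by
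\[
w*(ft_\la)=w(f)t_{w\la}\quad(w\in W),\qquad t_\mu*(ft_\la)=ft_{\la+\mu}.
\]

\begin{thm}[\cite{LSS}, \cite{LLMS}, {\cite[\S\S2.3--2.4]{ISY}}]\label{T:known}
The module $\LL=\K_G*1$ is an $R$-subalgebra of $R^\Delta[X^\vee]$, and a Hopf algebra in which the $t_\la$ are group-like. It has the $R$-bases
\[
k_w=T_w*1,\qquad \ell_w=D_w*1=\sum_{v\in\tW^0,\ v\le w}k_v\qquad(w\in\tW^0).
\]
There is an $R$-Hopf isomorphism $\LL\cong K_*^T(\Gr_G)$ with $k_w\mapsto\cI_w$ and $\ell_w\mapsto\cO_w$.
\end{thm}

From now on we identify $K_*^T(\Gr_G)$ with $\LL$.

\subsection{Localization at primes of height one}

Throughout, $\fp$ is a height one prime of the unique factorization domain $R$. Tensoring the exact sequence $0\to R\to\Frac(R)\to\bigoplus_\fp\Frac(R)/R_\fp$ with a flat $R$-module $M$ gives
\begin{equation}\label{E:intersect}
M=\bigcap_\fp M_\fp\qquad\text{inside }\Frac(R)\otimes_RM .
\end{equation}

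A root $\al$ equals $\mu$ or $2\mu$ with $\mu\in X$ primitive. The primes $\fp$ containing $c(\al)$ are $(1-e^\mu)$ and, in the second case, $(1+e^\mu)$. Thus each $\fp$ contains $c(\al)$ for at most one positive root $\al$. If it does, then $R/\fp\cong\Z[X/\Z\mu]$ has characteristic zero and $c(\al)$ generates $\fp R_\fp$. This is why no prime number has to be inverted in what follows.

\begin{prop}\label{P:local}
For $\al\in\Phi$ the element $z_\al=(t_{\al^\vee}-1)/c(\al)$ lies in $\LL$. Moreover
\[
\LL_\fp=\begin{cases}R_\fp[X^\vee][z_\al]&\text{if $c(\al)\in\fp$,}\\ R_\fp[X^\vee]&\text{if $\fp$ contains no $c(\al)$.}\end{cases}
\]
\end{prop}

\begin{proof}
The affine reflection $t_{\al^\vee}s_\al$ equals $xs_ix^{-1}$ for some $x\in\hat W$ and $i\in\tilde I$. Then $xT_ix^{-1}=c(\pm\al)^{-1}(t_{\al^\vee}s_\al-1)$ lies in $\K_G$. Applying it to $1$ gives a unit multiple of $z_\al$. Hence $\LL$ contains the $W$-stable ring $M=R[X^\vee][z_\al:\al\in\Phi]$. Since $z_{-\al}=e^\al t_{-\al^\vee}z_\al$, the ring $M_\fp$ is the right side of the asserted formula. It remains to show that $\LL\subset M':=\bigcap_\fp M_\fp$. As $1\in M'$, it is enough to show that $M'$ is stable under $\K_G$.

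Clearly $M'$ is stable under $R$ and $\tW$. Let $f\in M'$ and $\al\in\Phi$. We claim that $(s_\al*f-f)/c(\al)\in M_\fp$ for every $\fp$. This is clear if $c(\al)\notin\fp$. If $c(\al)\in\fp$, then $s_\al$ acts trivially on $R/c(\al)R$, so it preserves $\fp$ and $M_\fp$. Modulo $c(\al)M_\fp$ we have $t_{\al^\vee}\equiv1$. Therefore $s_\al$ fixes the generators $t_\la$ and $z_\al$ modulo $c(\al)M_\fp$, because
\[
s_\al*t_\la=t_\la\,t_{\al^\vee}^{-\pair{\la}{\al}},\qquad s_\al*z_\al=e^\al t_{-\al^\vee}z_\al .
\]
This proves the claim, so $M'$ is stable under $T_i$ for $i\in I$. For $s_i=t_{\theta^\vee}s_\theta$ use
\[
T_i*f=t_{\theta^\vee}\frac{s_\theta*f-f}{c(-\theta)}+\frac{t_{\theta^\vee}-1}{c(-\theta)}\,f .\qedhere
\]
\end{proof}

\section{Schubert classes as symmetric functions}\label{S:sym}

\subsection{The action of $\K_G$}

Let $R\langle u\rangle$ be the ring $R[u]$ with the factors $1-b_\mu u^d$ of \eqref{E:Omega} inverted. Its elements can be expanded as power series in $u$. They can also be evaluated at $u=1$, since $1-b_\mu=e^{-\mu}$ is a unit. We have
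\begin{equation}\label{E:u=1}
\omega_\la(1)=e^{\phi(\la)},\qquad \phi(\la)=\sum_{d,\mu}m_d(\mu)\pair{\la}{\mu}\mu .
\end{equation}
The map $\phi:X^\vee\to X$ is $W$-equivariant. Since $V$ has finite kernel, $\pair{\la}{\phi(\la)}>0$ for $\la\neq0$. So $\phi$ is injective, and $\phi(\al^\vee)=n_\al\al$ with
$n_\al=\sum_{\pair{\al^\vee}{\mu}>0}m_d(\mu)\pair{\al^\vee}{\mu}^2>0$.

In $\omega_{\al^\vee}$ the weights $\mu$ and $s_\al\mu$ occur with opposite exponents, and $b_\mu\equiv b_{s_\al\mu}$ modulo $c(\al)$. Hence there is $\zeta_\al\in uR\langle u\rangle$ with
\begin{equation}\label{E:zeta}
\omega_{\al^\vee}=1+c(\al)\zeta_\al,\qquad
\zeta_\al(1)=\frac{e^{n_\al\al}-1}{1-e^\al}\equiv-n_\al\pmod{c(\al)} .
\end{equation}

\begin{lem}\label{L:action}
The action of $W$ on coefficients and the action of $t_\la$ by $\Omega_\la$ extend to an action of $\K_G$ on $\hL_R[\pi_1(G)]$. The $R^\Delta$-algebra homomorphism
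\[
\psi:R^\Delta[X^\vee]\to R^\Delta\otimes_R\hL_R[\pi_1(G)],\qquad t_\la\mapsto\Omega_\la,
\]
is $\K_G$-linear.
\end{lem}

\begin{proof}
We have $\Omega_{\la+\mu}=\Omega_\la\Omega_\mu$ and $w(\Omega_\la)=\Omega_{w\la}$. So the twisted group ring acts on the target, and $\psi$ is linear over it. Modulo $c(\al)$, the reflection $s_\al$ acts trivially on $\hL_R[\pi_1(G)]$, and $\Omega_{\al^\vee}\equiv1$ by \eqref{E:zeta}. Hence $s_i\equiv1$ modulo $c(\al_i)$ for all $i\in\tilde I$, and $T_i$ preserves $\hL_R[\pi_1(G)]$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{lem}\label{L:indep}
Let $F$ be a field of characteristic zero. Let $f_1,\dots,f_m\in1+uF[[u]]$ be distinct, and let $0\ne\zeta\in uF[[u]]$. Then the series
$\bigl(\sum_j\zeta(y_j)\bigr)^k\prod_jf_i(y_j)$, for $1\le i\le m$ and $k\ge0$, are linearly independent over $F$.
\end{lem}

\begin{proof}
Set $y_1=\dots=y_N=u$ and the other variables to zero. The series becomes $\zeta^kN^kf_i^N$. The sequences $N\mapsto N^kf_i^N$ are linearly independent over the field $F((u))$, which has characteristic zero.
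\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:u=1} the $\omega_\la$ are distinct. Lemma \ref{L:indep} shows that the $\Omega_\la$ are linearly independent over $\Frac(R)$, even after setting $q^\la=1$. So $\psi$ is injective in both cases. By Lemma \ref{L:action} it sends $k_w$ to $g_w^V$ and $\ell_w$ to $\tilde g_w^V$, and $\psi(\LL)\subset\hL_V$. The $\Omega_\la$ are group-like for the coproduct given by $f(y)\mapsto f(y,y')$ and $q^\la\mapsto q^\la\otimes q^\la$. So $\psi$ respects the Hopf structures.

It remains to prove $\psi(\LL)=\hL_V$. Suppose $c(\al)\in\fp$, and let $F$ be the residue field of $\fp$. We first show that
\begin{equation}\label{E:modp}
\LL_\fp/\fp\LL_\fp\longrightarrow\hL_F[\pi_1(G)]\quad\text{is injective.}
\end{equation}
By Proposition \ref{P:local} the source is spanned by the elements $t_\la z_\al^k$, with $k\ge0$ and $\la$ running over representatives of $X^\vee/\Z\al^\vee$. By \eqref{E:zeta}, the image of $z_\al$ is $\sum_j\zeta_\al(y_j)$. The reduction of $\zeta_\al$ in $F(u)$ is nonzero, since its value at $u=1$ is $-n_\al$.

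Now suppose that $q^\la=q^{\la'}$ and $\omega_\la=\omega_{\la'}$ in $F(u)$. Evaluation at $u=1$ gives $\phi(\la-\la')\in\Q\al$. Hence $\la-\la'\in Q^\vee\cap\Q\al^\vee=\Z\al^\vee$. By Lemma \ref{L:indep}, applied in each $q$-degree, the images of our spanning set are linearly independent. This proves \eqref{E:modp}.

An element of $\hL_V$ has the form $\psi(f)$ with $f\in R^\Delta[X^\vee]$. If $\fp$ contains no $c(\al)$, then $f\in\LL_\fp$. If $c(\al)\in\fp$ and $f\notin\LL_\fp$, then $c(\al)^kf\in\LL_\fp\setminus\fp\LL_\fp$ for some $k\ge1$. Its image $c(\al)^k\psi(f)$ vanishes modulo $\fp$, contradicting \eqref{E:modp}. So $f\in\LL_\fp$ for all $\fp$. Since $\LL$ is free, \eqref{E:intersect} gives $f\in\LL$.
\end{proof}

\begin{rem}\label{R:q=1}
The variable $q$ was used only to pass from $X^\vee\cap\Q\al^\vee$ to $\Z\al^\vee$. If no coroot is divisible by $2$ in $X^\vee$, for example if $G=GL_n$, the whole theorem holds with $q^\la=1$.
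\end{rem}

\section{The twisted centralizer family}\label{S:cent}

\subsection{Definition of $\cZ_G$}\label{SS:unfold}

Let $\Psi$ be the simply laced root system given by \eqref{E:unfold}, with simple roots $\beta_j$ of squared length $2$. It has a diagram automorphism $\sigma$ whose orbits $J_i$ on the nodes are indexed by $i\in I$, consist of pairwise non-adjacent nodes, and satisfy
\[
\pair{\al_i^\vee}{\al_{i'}}=\sum_{j'\in J_{i'}}(\beta_j,\beta_{j'})\qquad(j\in J_i).
\]
Identify the root lattice of $G$ with the $\sigma$-invariants of $\Z\Psi$ by $\al_i=\sum_{j\in J_i}\beta_j$. Identify $Q^\vee$ with the $\sigma$-coinvariants by $\beta_j\mapsto\al_i^\vee$ for $j\in J_i$. Let $H$ be the pinned adjoint Chevalley group over $\Z$ of type $\Psi$, with torus $T_H$ and positive unipotent subgroup $U$. Then $\sigma$ acts on $H$, and $T_H^\sigma=\Spec\Z[Q^\vee]$.

We use the following standard facts about folding \cite[\S11]{St68}. The group $W$ is the $\sigma$-fixed part of the Weyl group of $\Psi$. Its elements have $\sigma$-fixed representatives in $H(\Z)$, and every root of $\Psi$ is $W$-conjugate to a simple root. The $\sigma$-orbits $\Psi_\al$ in $\Psi$ are indexed by $\al\in\Phi$. The roots in $\Psi_\al$ are pairwise orthogonal, have sum $\al$, and have image $\al^\vee$ in $Q^\vee$. The product $U_\al$ of the corresponding root subgroups is a vector group, with coordinates that $\sigma$ permutes cyclically.

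The torus $T^\vee$ acts on $U$ through $T^\vee\to T_H^\sigma$, so it acts on $U_\al$ by the character $t_{\al^\vee}$. Put $\sB=U\rtimes T^\vee$.

\begin{defn}
Order $I=\{1,\dots,r\}$ and choose $j(i)\in J_i$ for each $i$. Let $\mathsf x_i=x_{\beta_{j(i)}}(1)\in U(\Z)$. Define $\mathsf h\in T_H(R)$ by $\beta_{j(i)}(\mathsf h)=e^{-\al_i}$, and $\beta_j(\mathsf h)=1$ for all other $j$. Set
\[
A=\mathsf h\,\mathsf x_r\cdots\mathsf x_1\,\sigma,\qquad
\cZ_G=\{Z\in\sB_R\mid AZA^{-1}=Z\}.
\]
Here $\mathsf h$ and $\sigma$ act on $U$ as usual and act trivially on $T^\vee$, and $\cZ_G$ is the scheme-theoretic centralizer.
\end{defn}

Put $\vartheta=\mathsf h\sigma$. On $U_\al$ it is a cyclic shift whose weights are units with product $\prod_{\beta\in\Psi_\al}\beta(\mathsf h)=e^{-\al}$. Row and column operations over $R$ therefore give
\begin{equation}\label{E:smith}
(1-\vartheta)|_{U_\al}\ \sim\ \diag(1,\dots,1,c(\al)).
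\end{equation}

\begin{ex}
For $G=SO_{2n+1}$ we have $R=\Z[e^{\pm a_1},\dots,e^{\pm a_n}]$ and $\Psi=A_{2n-1}$. Let $J=\sum_i(-1)^iE_{i,2n+1-i}$, so that $\sigma(Z)=J\,{}^tZ^{-1}J^{-1}$. Put
\[
M=\diag(e^{-a_1},\dots,e^{-a_n},1,\dots,1)\,(1+E_{12}+\dots+E_{n,n+1})\,J .
\]
With $Z=(z_{ij})$ an upper triangular $2n\times2n$ matrix of indeterminates, Theorem \ref{T:cent} reads
\[
K_*^T(\Gr_{SO_{2n+1}})\cong R[z_{ij}]\big/\bigl(ZM\,{}^tZ-M\bigr).
\]
\end{ex}

\subsection{Flatness}

Let $k$ be an algebraically closed field of any characteristic. Let $\fg$ be the Lie algebra of $H_k$. Let $B^-$ be the negative Borel subgroup of $H_k$, and let $\fb$, $\fb^-$ be the Lie algebras of $T_HU$ and $B^-$. A \emph{twisted Coxeter element} is a product, in any order, of simple reflections of $\Psi$, one from each orbit $J_i$. It has length $r$.

\begin{lem}\label{L:cox}
Let $w$ be a twisted Coxeter element and $a\in B^-w\sigma B^-$. Then $a$ fixes no nonzero element of $\fg^*$ that vanishes on $\fb^-$.
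\end{lem}

\begin{proof}
First, $w\sigma$ fixes no nonzero $\nu\in\mathbb R\Psi$. Indeed, if $w\sigma\nu=\nu$, then $\nu-\sigma\nu$ is the sum of the changes made by the successive reflections of $w$, applied to $\sigma\nu$. These changes are multiples of simple roots in distinct orbits. The coordinates of $\nu-\sigma\nu$ sum to zero on each orbit, so every change is zero. Thus $\nu$ is $\sigma$-fixed and orthogonal to a simple root in each orbit, and $\nu=0$.

For $0\ne\eta\in\fg^*$ and $\nu\in\mathbb R\Psi$, let $m(\eta,\nu)$ be the minimum of $-(\nu,\beta)$ over the weights $\beta$ occurring in $\eta$. This function is superadditive and positively homogeneous in $\nu$. It is unchanged when an element of $N(T_H)\rtimes\langle\sigma\rangle$ is applied to both arguments. If $\nu$ is dominant, then $m(b\eta,\nu)=m(\eta,\nu)$ for $b\in B^-$. Let $M(\eta)$ be the maximum of $m(\eta,\nu)$ over dominant unit vectors $\nu$. It takes only finitely many values. It is positive if $\eta$ vanishes on $\fb^-$, since then all weights of $\eta$ are negative roots.

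Suppose the lemma fails. Among all triples $(w,a,\eta)$ with $w$ a twisted Coxeter element, $a\in B^-w\sigma B^-$, and $a\eta=\eta\ne0$, choose one with $M=M(\eta)$ maximal. Then $M>0$. Let $\nu$ attain this value. After conjugating by $B^-$ we may assume $a=\dot w\sigma b$ with $b\in B^-$. Then
\[
m(\eta,w\sigma\nu)=m(\dot w\sigma b\eta,w\sigma\nu)=m(b\eta,\nu)=M .
\]
So $\nu'=\nu+w\sigma\nu$ satisfies $m(\eta,\nu')\ge2M$. Also $0<|\nu'|<2$, because $w\sigma\nu\ne\nu$.

Let $v$ be the shortest element with $v^{-1}\nu'$ dominant. A positive root $\beta$ with $v^{-1}\beta<0$ has $(\nu',\beta)<0$, hence $(w\sigma\nu,\beta)<0$, hence $w^{-1}\beta<0$. Therefore $w=vv'$ with $\ell(w)=\ell(v)+\ell(v')$. The element $v'\sigma(v)$ is again a twisted Coxeter element, and the lengths of its two factors add. So
\[
\dot v^{-1}a\dot v\in\dot v'B^-\sigma(\dot v)\sigma\subset B^-\,v'\sigma(v)\,\sigma B^- .
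\]
This element fixes $\dot v^{-1}\eta$, and $M(\dot v^{-1}\eta)\ge m(\eta,\nu')/|\nu'|>M$. This contradicts maximality.
\end{proof}

\begin{prop}\label{P:flat}
The scheme $\cZ_G$ is flat over $R$, with fibers of dimension $\dim T$. It is smooth if $[G,G]$ is simply connected.
\end{prop}

\begin{proof}
Let $a$ be the value of $A$ at a $k$-point of $\Spec R$. Since $\mathsf x_i\in B^-s_{\beta_{j(i)}}B^-$, we have $a\in B^-w\sigma B^-$ for a twisted Coxeter element $w$. So $\mathfrak e=\fb^-+a\fb^-$ has dimension $\dim\fb^-+r$. The map $1-a:\fg\to\fg/\mathfrak e$ is surjective, because a functional that kills $\mathfrak e$ and $(1-a)\fg$ is zero by Lemma \ref{L:cox}. Its kernel therefore has dimension $\dim\fb^-+r$.

This kernel contains $\fb^-$ and the fixed space $\fb^a$. An element $Y\in\fb^a\cap\fb^-$ lies in the Lie algebra of $T_H$. Comparing the components of $aY$ and $Y$ of heights $0$ and $1$ gives $\sigma Y=Y$ and $\beta_{j(i)}(Y)=0$ for all $i$. Thus all simple roots vanish on $Y$, and $Y=0$ because $H$ is adjoint. We conclude that $\dim\fb^a\le r$.

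Let $\cZ^\circ$ be the centralizer of $A$ in $U\rtimes T_H^\sigma$. It is the fiber over $1$ of the map
\[
(U\rtimes T_H^\sigma)_R\to U_R,\qquad Z\mapsto Z^{-1}AZA^{-1},
\]
between smooth $R$-schemes whose relative dimensions differ by $r$. A geometric fiber of $\cZ^\circ$ is a group whose Lie algebra lies in $\fb^a$. So all its tangent spaces have dimension at most $r$. By the Jacobian criterion, $\cZ^\circ$ is smooth over $R$ of relative dimension $r$.

Finally, $\cZ_G=\cZ^\circ\times_{T_H^\sigma}T^\vee$. The map $T^\vee\to T_H^\sigma$ is flat of relative dimension $\dim T-r$, and it is smooth if $X^\vee/Q^\vee$ is torsion-free.
\end{proof}

\subsection{Identification with the Peterson algebra}

List the positive roots of $G$ as $\gamma_1,\gamma_2,\dots$, so that the heights of their coroots weakly increase. The subgroups $U_{\ge l}=\prod_{l'\ge l}U_{\gamma_{l'}}$ are normal in $\sB$ and stable under $\vartheta$, and $[U,U_{\ge l}]\subset U_{\ge l+1}$.

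\begin{lem}\label{L:normal}
Let $S$ be an $R$-algebra, and let $\Phi_S$ be the set of positive roots $\al$ such that $c(\al)$ is not a unit in $S$.
\begin{enumerate}
\item $A$ is conjugate under $U(S)$ to $v\vartheta$, with $v$ in the ordered product $\prod_{\al\in\Phi_S}U_\al(S)$.
\item If $\Phi_S=\{\al\}$, the centralizer of $v\vartheta$ in $\sB_S$ lies in $U_\al T^\vee$. If $\Phi_S$ is empty, it equals $T^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $A$ is conjugate to $vv'\vartheta$, where $v'\in U_{\ge l}(S)$ and $v$ involves only the roots $\gamma_{l'}\in\Phi_S$ with $l'<l$. This holds for $l=1$. If $\gamma_l\in\Phi_S$, move the $U_{\gamma_l}$-component of $v'$ into $v$. Otherwise conjugate by $n\in U_{\gamma_l}(S)$. Modulo $U_{\ge l+1}$ this adds $(1-\vartheta)n$ to that component, so by \eqref{E:smith} we can make it zero. Continue by induction.

(2) Put $C=U_\al T^\vee$, or $C=T^\vee$ in the second case. This subgroup is normalized by $v\vartheta$. Let $Z\in CU_{\ge l}$ be a point of the centralizer over some $S$-algebra. If $\gamma_l\in\Phi_S$, then $Z\in CU_{\ge l+1}$. Otherwise write $Z\equiv Z_0n$ modulo $U_{\ge l+1}$, with $Z_0\in C$ and $n\in U_{\gamma_l}$. Here $n$ is uniquely determined, and conjugation by $v\vartheta$ replaces it by $\vartheta n$. So $(1-\vartheta)n=0$, and $n$ is trivial by \eqref{E:smith}. Again $Z\in CU_{\ge l+1}$. By induction $Z\in C$.
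\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cent}]
Flatness and smoothness are Proposition \ref{P:flat}. Conjugation by $U$ commutes with the projection $\sB\to T^\vee$. By Lemma \ref{L:normal} with $S=R^\Delta$, this projection identifies $R^\Delta\otimes_R\cO(\cZ_G)$ with $R^\Delta[X^\vee]$ as Hopf algebras. By flatness, $\cO(\cZ_G)$ is a subring of $R^\Delta[X^\vee]$. By \eqref{E:intersect} it suffices to show that $\cO(\cZ_G)_\fp=\LL_\fp$ for every $\fp$. If $\fp$ contains no $c(\al)$, both sides equal $R_\fp[X^\vee]$.

Suppose $c(\al)\in\fp$ with $\al>0$. Apply Lemma \ref{L:normal} with $S=R_\fp$. In additive notation on $U_\al$, a point $ns\in U_\al T^\vee$ commutes with $v\vartheta$ exactly when
\[
(1-\vartheta)n=(1-t_{\al^\vee}(s))\,v .
\]
By \eqref{E:smith} all coordinates of $n$ but one can be eliminated. This leaves
\[
\cO(\cZ_G)_\fp=R_\fp[X^\vee][z]\big/\bigl(c(\al)z-\kappa(t_{\al^\vee}-1)\bigr)
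\]
for some $\kappa\in R_\fp$. If $\kappa$ were not a unit, the fiber at $\fp$ would have dimension $\dim T+1$, contrary to Proposition \ref{P:flat}. So $z$ is a unit multiple of $z_\al$, and $\cO(\cZ_G)_\fp=\LL_\fp$ by Proposition \ref{P:local}.

Thus $\cO(\cZ_G)=\LL$. The $*$-action of $W$ on $\LL$ extends the action on $R[X^\vee]$. It is the only extension, since $\LL\subset R^\Delta[X^\vee]$. The remaining assertions follow from Theorem \ref{T:main}.
\end{proof}

For $\tau\in T(\C)$, let $L_\tau\subset X^\vee$ be the lattice spanned by the $\al^\vee$ with $e^\al(\tau)=1$.

\begin{cor}\label{C:image}
The image in $T^\vee(\C)$ of the fiber of $\cZ_G$ at $\tau$ is the annihilator of $L_\tau$.
\end{cor}

\begin{proof}
The relation $t_{\al^\vee}=1+c(\al)z_\al$ shows that the image lies in the annihilator. Conversely, the annihilator commutes with the element $v\vartheta$ of Lemma \ref{L:normal}(1).
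\end{proof}

\subsection{Necessity of the twist}

\begin{proof}[Proof of Theorem \ref{T:nogo}]
We work over $\C$. Suppose that the centralizer $\mathscr C$ of $a$ is isomorphic to $\cZ_G$. For $\la\in Q^\vee$ let $f_\la$ be the regular function on $T$ obtained by composing $a$ with the character $\la$. Let $L'_\tau$ be the lattice spanned by the coroots $\al^\vee$ with $f_{\al^\vee}(\tau)=1$. Since $f_\la$ is multiplicative in $\la$, a coroot $\al^\vee$ lies in $L'_\tau$ if and only if $f_{\al^\vee}(\tau)=1$.

We claim that the image of $\mathscr C_\tau$ in $T^\vee$ is the annihilator of $L'_\tau$. After conjugation in $B^\vee$, we may assume that the semisimple part of $a(\tau)$ lies in the image of $T^\vee$. Its connected centralizer $M\subset G^\vee$ has as roots the coroots in $L'_\tau$. Then $\mathscr C_\tau$ is the centralizer in $B_M=M\cap B^\vee$ of the unipotent part $u$ of $a(\tau)$. As $\dim\mathscr C_\tau=\dim T$, the $B_M$-orbit of $u$ is dense in the unipotent radical of $B_M$. So $u$ has a nonzero coordinate at every simple root of $M$. It follows that the image of $\mathscr C_\tau$ is the center of $M$, as claimed.

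The generic fiber of $\cZ_G$ is the split torus $T^\vee$. On it, the composite $\cZ_G\cong\mathscr C\to T^\vee$ has unipotent, hence trivial, kernel. So it is an automorphism of $T^\vee$. By flatness, the two maps $\cZ_G\to T^\vee$ differ by this automorphism over all of $T$. By the claim and Corollary \ref{C:image}, there is $g\in GL(X^\vee)$ with $g(L_\tau)=L'_\tau$ for every $\tau$.

Let $\gamma\in\Phi$. For a general $\tau\in\ker e^\gamma$ we have $L_\tau=\Z\gamma^\vee$, so $g(\gamma^\vee)$ is a coroot. Therefore the set
\[
Y=\{\tau\mid\gamma^\vee\in L_\tau\}=\{\tau\mid f_{g(\gamma^\vee)}(\tau)=1\}
\]
is the zero set of a single function, and its components have codimension at most one. It contains $\ker e^\gamma$. At any other point of $Y$ at least two positive roots take the value $1$, and such points form a set of codimension at least two. Hence $Y=\ker e^\gamma$.

Now choose simple roots $\al,\gamma$ with $\pair{\al^\vee}{\gamma}=-1$ and $\pair{\gamma^\vee}{\al}=-m$, where $m\ge2$. Choose $\tau$ such that $e^\al(\tau)=1$ and $e^\gamma(\tau)$ is a primitive $m$-th root of unity. The root $s_\gamma\al=\al+m\gamma$ takes the value $1$ at $\tau$, and its coroot is $\al^\vee+\gamma^\vee$. So $\gamma^\vee\in L_\tau$ although $e^\gamma(\tau)\ne1$, a contradiction.
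\end{proof}

\section{The non-equivariant limit}\label{S:noneq}

Let $\LL_0=\Z\otimes_R\LL=K_*(\Gr_G)$. In such tensor products, $R$ acts on $\Z$, $\Q$, and $\F_p$ by $e^\mu\mapsto1$.

\subsection{Degree bound and reduction to simply connected groups}\label{SS:reduction}

Let $\mathfrak m$ be the augmentation ideal of $R$. The associated graded ring is the domain $\mathrm{Sym}(X)$, and each $c(\al)$ has $\mathfrak m$-adic order one. Consider the series whose coefficients in each $y$-degree $k$ have order at least $k/d_0-s$. For $s=0$ they form a $W$-stable ring containing all $\Omega_\la$. So $\tW$ preserves this condition for each $s$, and $T_i$ increases $s$ by at most one. Hence $\psi_0(k_w)$ has degree at most $d_0\ell(w)$. This proves the first assertion of Theorem \ref{T:noneq}.

Let $G_{\rm sc}$ be the simply connected cover of $[G,G]$, with torus $T_{\rm sc}$. The restriction map $R(T)\to R(T_{\rm sc})$ commutes with the $T_i$. So for $w\in\hat W\cap\tW^0$ the function $\psi_0(k_w)$ is the same for $G$ and for $G_{\rm sc}$. Also $\psi_0(k_{\pi w})=q^\pi\psi_0(k_w)$ for $\pi\in\pi_1(G)$. Thus $\psi_0$ is injective for $G$ if and only if it is injective for $G_{\rm sc}$ and the restriction of $V$.

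\subsection{The Lie algebra of the centralizer family}

In this subsection $G$ is semisimple and simply connected, so $\cZ_G$ is smooth. Let $\fz$ be its Lie algebra, the module of $R$-linear derivations $\LL\to R$ at the counit. By smoothness, $\fz$ specializes to the Lie algebra of each fiber. A derivation is determined by its values on the $t_\la$, so we regard $\fz$ as a submodule of $R\otimes X$ by $\xi(t_\la)=\pair{\la}{\xi}$. Define $\dd:R\to R\otimes X$ by $\dd e^\mu=e^\mu\otimes\mu$. Let $\chi_1,\dots,\chi_r$ be the fundamental characters, so that $R^W=\Z[\chi_1,\dots,\chi_r]$.

\begin{lem}\label{L:lie}
The elements $\dd\chi_1,\dots,\dd\chi_r$ form an $R$-basis of $\fz$.
\end{lem}

\begin{proof}
We have $\xi(z_\al)=\pair{\al^\vee}{\xi}/c(\al)$, and the counit kills $z_\al$. By Proposition \ref{P:local}, $\fz$ consists of the $\xi$ such that $c(\al)$ divides $\pair{\al^\vee}{\xi}$ for all $\al$. For $\chi\in R^W$, the terms of $\pair{\al^\vee}{\dd\chi}$ pair off into multiples of $e^\mu-e^{s_\al\mu}$. So $\dd\chi\in\fz$.

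Each coroot belongs to a basis of $X^\vee$, and the $c(\al)$ with $\al>0$ are pairwise coprime. So the determinant of any $r$ elements of $\fz$ is divisible by $\prod_{\al>0}c(\al)$. The determinant of $\dd\chi_1,\dots,\dd\chi_r$ is, up to sign, the Weyl denominator \cite[\S8]{St65}, which is a unit times this product. Cramer's rule finishes the proof.
\end{proof}

Regard $\hL_R$ as a power series ring in the complete symmetric functions $h_k$. The coefficient of $h_k$ in $\psi(f)$ defines a derivation $\xi_k\in\fz$. The power sum $p_k$ equals $kh_k$ plus terms of higher order in the $h$'s. Taking the logarithm of \eqref{E:Omega} gives $\log\Omega_\la=\sum_k\pair{\la}{\xi_k}p_k/k$, where
\begin{equation}\label{E:xi}
\xi_k=\sum_{d\mid k}d\sum_\mu m_d(\mu)\,b_\mu^{k/d}\otimes\mu .
\end{equation}

\begin{prop}\label{P:criterion}
\begin{enumerate}
\item The kernel of $\psi_0$ on $\Q\otimes\LL_0$ is generated by the primitive elements killed by all $\xi_k$. These form the annihilator of the span of the $\xi_k$ in the dual of $\Q\otimes_R\fz$.
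\item If $\F_p\otimes\LL_0$ is a domain and the $\xi_k$ span $\F_p\otimes_R\fz$, then $\psi_0$ is injective modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) All $t_\la$ equal $1$ in $\LL_0$, because $X^\vee=Q^\vee$. So $\Spec(\Q\otimes\LL_0)$ is a commutative closed subgroup of $U_\Q$, hence a vector group. Thus $\Q\otimes\LL_0$ is the symmetric algebra on its space of primitive elements, which is dual to $\Q\otimes_R\fz$. If $f$ is primitive, so is $\psi_0(f)$, and therefore $\psi_0(f)=\sum_k\xi_k(f)p_k/k$. The $p_k$ are algebraically independent, and (1) follows.

(2) Choose $k_1,\dots,k_r$ such that the $\xi_{k_i}$ form a basis, and set the other $h_k$ to zero. Then $\psi_0$ induces a map from the completed local ring of $\F_p\otimes\LL_0$ at the identity to $\F_p[[h_{k_1},\dots,h_{k_r}]]$. Both rings are regular and the map is bijective on cotangent spaces, so it is an isomorphism. A Noetherian domain embeds in each of its completed local rings.
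\end{proof}

Let $\fn$ be the ideal of positive degree elements in $\mathrm{Sym}(\Q\otimes X)^W$. The space $\fn/\fn^2$ is graded and has dimension $r$. For $\chi=\sum m(\mu)e^\mu\in R^W$, put $P_k(\chi)=\sum m(\mu)\mu^k$.

\begin{lem}\label{L:rational}
There is an isomorphism $\Q\otimes_R\fz\cong\fn/\fn^2$ with $\dd\chi\mapsto\sum_{k\ge1}P_k(\chi)/k!$. For any $W$-stable sublattice $X'\subset X$ of finite index, the $\dd\chi$ with $\chi\in\Z[X']^W$ span this space. If $V=V_1$ has character $\chi$, the span of the $\xi_k$ corresponds to the span of the $P_k(\chi)$.
\end{lem}

\begin{proof}
The map $\chi\mapsto\sum_{k\ge1}P_k(\chi)/k!$ is a derivation of $R^W$ at the augmentation. By Lemma \ref{L:lie} it factors through a linear map on $\Q\otimes_R\fz$. Put $\chi^{(l)}=\sum m(\mu)e^{-l\mu}$. By the Vandermonde determinant, the images of the $\dd\chi^{(l)}$, $l\ge1$, span the same space as the $P_k(\chi)$, $k\ge1$. The powers $\mu^k$ with $\mu\in X'$ span $\mathrm{Sym}^k(\Q\otimes X)$. Hence the $P_k(\chi)$ with $\chi\in\Z[X']^W$ span $\fn$. So the linear map is onto, and it is bijective by dimension. This proves the first two assertions.

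For the last, we have $\sum m(\mu)\mu=0$, so \eqref{E:xi} gives
\[
\xi_k=\sum_{l=1}^k\binom kl\frac{(-1)^{l-1}}{l}\,\dd\chi^{(l)} .
\]
This system is triangular, so the $\xi_k$ and the $\dd\chi^{(l)}$ have the same span.
\end{proof}

\subsection{Proof of Theorem \ref{T:noneq}}

\begin{lem}\label{L:torsion}
Let $G$ be semisimple and simply connected. If $p$ is not a torsion prime, then $\F_p\otimes\LL_0$ is a domain. If $p$ is a torsion prime, then it contains an idempotent other than $0$ and $1$.
\end{lem}

\begin{proof}
Let $G_c$ be a maximal compact subgroup, so that $\Gr_G\simeq\Omega G_c$. The product on $\LL_0$ is the Pontryagin product. The filtration by dimension of Schubert varieties is multiplicative, and the associated graded ring of $\F_p\otimes\LL_0$ is $H_*(\Omega G_c;\F_p)$. If $p$ is not a torsion prime, then $H^*(G_c;\F_p)$ is an exterior algebra on classes of odd degree \cite{Bor}. It follows, by the Eilenberg--Moore spectral sequence, that $H_*(\Omega G_c;\F_p)$ is a polynomial ring (compare \cite{Bott}). So $\F_p\otimes\LL_0$ is a domain.

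Let $p$ be a torsion prime. The tables of root systems show that, in some component, a long simple root $\al_i$ has coefficient $p$ in the highest root $\theta$. Choose $\tau\in T(\C)$ of $p$-power order such that $e^{\al_i}(\tau)$ has order $p$ and $e^{\al_j}(\tau)=1$ for $j\ne i$. The lattice $L_\tau$ contains $\theta^\vee$ and the $\al_j^\vee$ with $j\ne i$, so it contains $\pm p\al_i^\vee$. If $e^\al(\tau)=1$, the coefficient of $\al_i$ in $\al$ is divisible by $p$. So is the coefficient of $\al_i^\vee$ in $\al^\vee$, because $\al_i$ is long. Hence $\al_i^\vee\notin L_\tau$.

Let $S$ be the discrete valuation ring generated over $\Z_{(p)}$ by the values of characters at $\tau$. Its residue field is $\F_p$. View $S$ as an $R$-algebra through $\tau$. Then $\LL_S=S\otimes_R\LL$ has special fiber $\F_p\otimes\LL_0$. The element $x=t_{\al_i^\vee}\in\LL_S$ satisfies $x^p=1$, and $x\ne1$ by Corollary \ref{C:image}. So $e=p^{-1}(1+x+\dots+x^{p-1})$ is an idempotent of $\LL_S[1/p]$. It is not $1$, and it is not $0$ because its counit is $1$.

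The ring $\LL_S$ is smooth over $S$, hence normal, so $e\in\LL_S$. An idempotent that is divisible by the uniformizer is divisible by all its powers. It is then zero, because $\LL_S$ is a free $S$-module. So both $e$ and $1-e$ are nonzero in the special fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:noneq}]
By \S\ref{SS:reduction} we may apply the preceding results to $G_{\rm sc}$. Since $\LL_0$ is free over $\Z$, injectivity may be tested over $\Q$.

(1) Choose representations $E_1,\dots,E_s$ whose characters $\chi_{E_j}$ generate the representation ring of $G$. Choose $2s$ distinct primes $l_1,l_1',\dots,l_s,l_s'$. Put $V_{l_j}=V_{l_j'}=E_j^*$, and $V_d=0$ for all other $d$. This $V$ has finite kernel. As $V_1=0$, formula \eqref{E:xi} gives, on $T_{\rm sc}$,
\begin{equation}\label{E:primes}
\xi_{l_j}=l_j\,\dd\chi_{E_j},\qquad \xi_{l'_j}=l'_j\,\dd\chi_{E_j}.
\end{equation}
Every character of $G$ is a polynomial in the $\chi_{E_j}$. So the $\dd\chi_{E_j}$ span $\Q\otimes_R\fz$ by Lemma \ref{L:rational}, and Proposition \ref{P:criterion}(1) applies.

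(2) By Proposition \ref{P:criterion}(1) and Lemma \ref{L:rational}, $\psi_0$ is injective exactly when the $P_k(\chi_V)$ span $\fn/\fn^2$, that is, when they generate the invariants. In type $D_{2m}$ the space $\fn/\fn^2$ has dimension two in degree $2m$, so this never happens. In the other irreducible types each nonzero graded piece is a line. For each such degree $k$, some representation $E$ of $G$ has $P_k(\chi_E)\notin\fn^2$. Take a direct sum of these representations and a faithful one. For general positive multiplicities it satisfies all the conditions at once, since $P_k$ is additive.

(3) Take $V$ as in (1). Since $l_j$ and $l_j'$ are coprime, \eqref{E:primes} and Lemma \ref{L:lie} show that the $\xi_k$ generate $\fz$ over $R$. The first claim follows from Proposition \ref{P:criterion}(2) and Lemma \ref{L:torsion}. The second follows from Lemma \ref{L:torsion}, since $\F_p\otimes\Lambda$ is a domain.
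\end{proof}

\subsection{The kernel in type $D$}

Let $G=Spin_{2n}$, with $\al_j=a_j-a_{j+1}$ for $j<n$, $\al_n=a_{n-1}+a_n$, and $\theta=a_1+a_2$. Let $\eps_j$ be the basis dual to $a_j$. Put $a_{-j}=-a_j$, $\eps_{-j}=-\eps_j$, and $x_j=e^{-a_j}$. For a set $S\subset\{-1,\pm2,\dots,\pm n\}$, form the divided difference
\[
E[S]=\sum_{j\in S}\frac{t_{\eps_1+\eps_j}}{\prod_{i\in S\setminus\{j\}}(x_j-x_i)}\in\Frac(R)[X^\vee].
\]
For distinct $i,j\notin S$ we have the usual recursion
\begin{equation}\label{E:dd}
E[S\cup\{i\}]-E[S\cup\{j\}]=(x_i-x_j)\,E[S\cup\{i,j\}] .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:typeD}]
The Grassmannian elements strictly below $\rho^\pm$ are the proper final segments of its reduced word. They do not depend on the sign, so $\ell_{\rho^+}-\ell_{\rho^-}=k_{\rho^+}-k_{\rho^-}$. Let $\delta$ be the image of this element in $\LL_0$.

We have $T_0*1=-x_1^{-1}E[-1,2]$, and $T_j=x_j(x_j-x_{j+1})^{-1}(s_j-1)$ for $2\le j<n$. The operator $T_n$ has the same form as $T_{n-1}$, with $x_{-n}$ in place of $x_n$. By \eqref{E:dd} and induction, $k_{s_j\cdots s_2s_0}$ is a unit multiple of $E[-1,2,\dots,j+1]$ for $j\le n-2$, and
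\[
k_{\rho^\pm}=\kappa\,E[-1,2,\dots,n-1,\pm n],\qquad \kappa=(-1)^{n-1}x_1^{-1}x_2\cdots x_{n-1}.
\]
Hence, with $S_0=\{-1,2,\dots,n,-n\}$,
\begin{equation}\label{E:delta}
k_{\rho^+}-k_{\rho^-}=\kappa\,(x_n-x_n^{-1})\,E[S_0].
\end{equation}

\emph{Step 1: $\psi_0(\delta)=0$.} We have $\Omega_{\eps_1+\eps_j}=F(x_1)F(x_j)$, where
\[
F(x)=\prod_l\frac{1-(1-x^{-1})y_l}{1-(1-x)y_l}.
\]
The coefficients of $F$ are Laurent polynomials in $x$, so those of $\psi(E[S_0])$ lie in $R$. The factor $x_n-x_n^{-1}$ in \eqref{E:delta} specializes to zero.

\emph{Step 2: $\delta$ is primitive.} Let $S\subset\{\pm2,\dots,\pm n\}$ contain no pair $\{j,-j\}$. Then $E[\{-1\}\cup S]$ lies in $\LL$, since it is a $W$-translate of one of the divided differences found above. If $j\in S$, then \eqref{E:dd} shows that $E[S]$ lies in $\LL$ and has the same image in $\LL_0$ as $E[\{-1\}\cup S\setminus\{j\}]$. The $t_\la$ are group-like, so the Leibniz rule for divided differences gives
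\begin{align*}
\Delta E[-1,2,\dots,n-1,\pm n]={}&1\otimes E[-1,2,\dots,n-1,\pm n]\\
&+E[-1,2,\dots,n-1,\pm n]\otimes E[\pm n]\\
&+\sum_{k=2}^{n-1}E[-1,2,\dots,k]\otimes E[k,\dots,n-1,\pm n].
\end{align*}
In $\LL_0$ we have $E[\pm n]=1$ and $E[k,\dots,n-1,\pm n]=E[-1,k,\dots,n-1]$. So the last sum does not depend on the sign, and $\delta$ is primitive.

\emph{Step 3: some tangent vector takes the value $\pm1$ on $\delta$.} Let $C_\pm=\prod_{j=1}^n(e^{a_j/2}\pm e^{-a_j/2})$. Then $\chi=(C_++C_-)/2$ is a half-spin character. For all $j=\pm1,\dots,\pm n$,
\[
\pair{\eps_j}{\dd\chi}=-\frac{C_++C_-}{4}+\frac{C_+}{2(1+x_j)}+\frac{C_-}{2(1-x_j)} .
\]
Divided differences kill constants. Therefore $\dd\chi$ takes on \eqref{E:delta} the value
\[
\kappa\,(x_n-x_n^{-1})\left(\frac{(-1)^nC_+}{2\prod_{j\in S_0}(1+x_j)}+\frac{C_-}{2\prod_{j\in S_0}(1-x_j)}\right).
\]
The first term specializes to $0$. The second is a unit of $R$ times $(1+x_n)/2$, so it specializes to $\pm1$.

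\emph{Step 4: conclusion.} The invariants of type $D_n$ are freely generated by $a_1\cdots a_n$ and the sums $\sum_ja_j^{2k}$ with $1\le k<n$. The sums with $k\ge n$ are decomposable. So the $P_k(\chi_V)$ span a hyperplane in $\fn/\fn^2$. By Lemma \ref{L:rational} and Proposition \ref{P:criterion}(1), the rational kernel of $\psi_0$ is generated by one primitive element. By Steps 1--3 we may take it to be $\delta$.

Let $p$ be any prime. By Steps 2 and 3, $\delta$ is a homomorphism from the smooth group $\Spec(\overline\F_p\otimes\LL_0)$ to $\mathbb G_a$ with nonzero differential. It is thus nonconstant on every connected component, and so it is not a zero divisor in $\F_p\otimes\LL_0$. Consequently, if $pf=\delta f'$ in $\LL_0$, then $f'\in p\LL_0$ and $f\in\delta\LL_0$. So $\LL_0/\delta\LL_0$ is torsion-free, and the kernel of $\psi_0$ is exactly $\delta\LL_0$.
\end{proof}

\end{document}
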